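\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\sh}{\mathsf S}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}\sloppy

\title{Power tails and clusters of extremes for long-memory volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Kulik and Wang exhibited a regularly varying process with long memory whose clustering of extremes depends on the length of the observation block, and asked whether other processes behave in this way. We answer the question for the standard long-memory volatility models, ARCH($\infty$), FIGARCH and LARCH, which to our knowledge were not known to be regularly varying. The first result is a Kesten--Goldie theorem for random recursions with infinite, polynomially decaying memory: the stationary solution has an exact power tail and is jointly regularly varying. The second is that the anticlustering condition holds for all blocks of length $o(n)$, and that the extremes have a Poisson cluster limit whose extremal index equals the candidate one. For ARCH($\infty$) with power-law coefficients, both results hold throughout the interior of the stationarity region. We also prove a dichotomy for the existence of integrated ARCH($\infty$) processes. In particular, the Gaussian FIGARCH equation with positive intercept has a stationary solution for every memory parameter in $[1/2,1)$, and its returns have tail index two.
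\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Extremes of regularly varying processes with long memory}
Let $(X_t)_{t\in\Z}$ be a stationary non-negative sequence that is regularly varying with index $\alpha>0$, and choose $b_n$ so that $n\P(X_0>b_n)\to1$. The clustering of its large values can be measured on three scales. On the macroscopic scale, the \emph{extremal index} $\theta$ is defined by
\[
\lim_{n\to\infty}\P\Big(\max_{1\le t\le n}X_t\le b_nx\Big)=\exp(-\theta x^{-\alpha}),\quad x>0.
\]
On the microscopic scale, the law of $(X_t/X_0)_{t}$ given $X_0>x$ converges to that of the spectral tail process $(\Theta_t)_t$ \cite{BS}. This gives the \emph{candidate extremal index}
\[
\vartheta:=\E\Big(\sup_{t\ge0}\Theta_t^\alpha-\sup_{t\ge1}\Theta_t^\alpha\Big).
\]
In between, for block lengths $d_n\to\infty$ with $d_n=o(n)$ and $\log d_n/\log n\to\rho$, one may look for a \emph{mesoscopic extremal index} $\vartheta_\rho$ such that
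\[
\P\Big(\max_{1\le t\le d_n}X_t>b_nx\Big)\sim\vartheta_\rho\,d_n\P(X_0>b_nx).
\]
One has $\vartheta_\rho=\vartheta$ under the anticlustering condition $\AC(d_n,b_n)$, which reads
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\P\Big(\max_{k\le|t|\le d_n}X_t>b_nx\Bigm| X_0>b_ny\Big)=0,\quad x,y>0.
\]
See \cite{KS} for this theory.

Long memory can separate the three indices. The stable-regenerative double-stable model is built from renewal processes whose renewal sequence $u(j)$ is of order $j^{\beta-1}$, with $\beta<1/2$. For this model, Bai and Wang \cite{BW1,BW2} found that $0<\theta<\vartheta$, and Bai, Kulik and Wang \cite{BKW} proved that $\vartheta_\rho=(1-2\rho\beta)\vartheta$. The latter authors asked whether such a phase transition occurs for other regularly varying processes.

The most widely used processes that combine long memory with clustered large values are the volatility models ARCH($\infty$) \cite{Rob,GKL}, FIGARCH \cite{BBM} and LARCH \cite{GRS}. They are natural candidates, since FIGARCH is built on the same renewal sequence. For these models, however, the first step is missing. Regular variation of finite-order ARCH and GARCH processes follows from the theorems of Kesten \cite{Kes} and Goldie \cite{Gol}; see \cite{HRRV,MS,BDM,BDMbook}. The matrix theory uses compactness of a finite-dimensional projective space. With infinite memory, the random matrix becomes a rank-one perturbation of the shift on a sequence space, and the past is forgotten only at a polynomial rate. The earlier results known to us concern existence, moments and covariances \cite{GKL,GRS,GS,KL,DRS,GSS}. They do not give the order of the tail. Even the existence of the FIGARCH process has been established only in parts of its parameter range.

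This paper makes three contributions.
\begin{enumerate}[(i)]
\item We prove a Kesten--Goldie theorem for scalar bilinear recursions with infinite memory. The coefficients may have either sign and need not be absolutely summable.
\item We determine the clustering of extremes on all three scales. The indices coincide, so the question of \cite{BKW} has a negative answer for this class, although the extremogram need not be summable.
\item We verify our hypothesis for the volatility models. For integrated models this includes a solution of the existence problem, apart from one borderline value of a parameter.
\end{enumerate}

\begin{Rem}
Several ideas come from the study of random polymers. For non-negative coefficients, the weight $Z(s,t)$ defined below is the partition function of a disordered pinning model \cite{Gia}. The principle that large values of a partition function grow out of localized configurations is due to Junk and Lacoin \cite{JL2}. They used it to find the tail of the directed polymer partition function up to constants. Here we obtain localization from a drift inequality, and then use a coupling to get exact asymptotics. Further credits are given in Section \ref{sec:models}.
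\end{Rem}

\subsection{The model}
Let $(\zeta_t)_{t\in\Z}$ be i.i.d.\ real random variables, let $a_1,a_2,\dots$ be real numbers that are not all zero, and let $\mu\ne0$. We study the equation
\begin{equation}\label{eq:model}
V_t=\mu+\sum_{j\ge1}a_j\zeta_{t-j}V_{t-j},\quad t\in\Z.
\end{equation}
A \emph{chain with $k$ steps} from $s$ to $t$ is a sequence of integers $s=t_0<\dots<t_k=t$. Its weight is $\prod_{i=1}^k\zeta_{t_{i-1}}a_{t_i-t_{i-1}}$. Let $Z(s,t)$ be the total weight of all chains from $s$ to $t$, so that $Z(t,t)=1$. Thus $Z_t:=Z(0,t)$ is the response at time $t$ to a unit impulse at time $0$. Put
\[
G(r):=\sum_{t\ge0}\E|Z_t|^r,\qquad \alpha:=\sup\{r>0:G(r)<\infty\}.
\]
We use one condition on the noise and one stability condition.
\begin{enumerate}
\item[(N)] The support of $\zeta_0$ contains a half-line $[y_0,\infty)$, and the finite values among the norms $(\E|\zeta_0|^r)^{1/r}$, $r>0$, are unbounded.
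\item[(S)] For some $p\in(0,2)$ and $\epsilon_0>0$, we have $G(p)<\infty$ and $\sum_jj^{\epsilon_0}|a_j|^p<\infty$. If $p>1$, then also $\E\zeta_0=0$.
\end{enumerate}
Condition (N) holds for normal and Student variables and for their squares. If only $a_1$ is non-zero, then $G(r)<\infty$ means $\E|a_1\zeta_0|^r<1$, and $\alpha$ is Kesten's exponent.

Under (S), the series
\begin{equation}\label{eq:series}
V_t:=\mu\sum_{s\le t}Z(s,t)
\end{equation}
converges almost surely and in $L^p$, and it solves \eqref{eq:model}; see Section \ref{sec:markov}. This is the stationary solution that we consider. We fix $(c_0,c_1)\ne(0,0)$ and observe
\[
X_t:=|\psi_tV_t|,\quad\text{with}\quad\psi_t:=c_0+c_1\zeta_t .
\]

The volatility models describe returns $L_t=\sigma_tz_t$, where the $z_t$ are i.i.d.\ with mean zero and variance one. We write $\xi_t:=z_t^2$. The LARCH equation $\sigma_t=\mu+\sum_ja_jL_{t-j}$ is \eqref{eq:model} with $\zeta_t=z_t$. The ARCH($\infty$) equation is
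\begin{equation}\label{eq:arch}
\sigma_t^2=\omega+\sum_{j\ge1}\pi_jL_{t-j}^2,\qquad \omega\ge0,\ \pi_j\ge0 .
\end{equation}
For $\omega>0$, it is \eqref{eq:model} with $V_t=\sigma_t^2$, $a_j=\pi_j$ and $\zeta_t=\xi_t$.

Equation \eqref{eq:arch} is \emph{integrated} if $\sum_j\pi_j=1$. In that case, let $u$ be the renewal sequence of the law $(\pi_j)$, and put
\[
\mathsf v:=\Var(\xi_0)\sum_{j\ge1}u(j)^2\in(0,\infty].
\]
The basic FIGARCH model with memory parameter $\beta\in(0,1)$ is given by $\sum_j\pi_jx^j=1-(1-x)^\beta$. It has $\pi_j\asymp j^{-1-\beta}$ and $u(j)\asymp j^{\beta-1}$. When $\mathsf v<1$, Giraitis, Surgailis and \v Skarnulis \cite{GSS} constructed finite-variance solutions of the integrated equation with $\omega=0$ and any mean $\mu>0$. These are the processes \eqref{eq:series} with
\begin{equation}\label{eq:gss}
V_t=\sigma_t^2,\qquad a_j=u(j),\qquad\zeta_t=\xi_t-1 .
\end{equation}
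In each model, suitable choices of $(c_0,c_1)$ make $X_t$ the volatility or the return, in absolute value or squared.

\subsection{Main results}
The first result concerns the tails.

\begin{Thm}\label{thm:tail}
Assume {\rm(N)} and {\rm(S)}. Then $p<\alpha<\infty$, $G(\alpha)=\infty$, and there is $\mathsf C\in(0,\infty)$ such that
\[
\P(|V_0|>x)\sim\mathsf Cx^{-\alpha},\qquad\P(X_0>x)\sim\mathsf C\,\E|\psi_0|^\alpha\, x^{-\alpha},\qquad x\to\infty .
\]
Moreover, all finite-dimensional distributions of $(X_t)$ are regularly varying with index $\alpha$.
\end{Thm}

The second result concerns the clusters. Let $\widetilde\ell_0$ be the space of sequences vanishing at $\pm\infty$, modulo shifts, and put $S:=\widetilde\ell_0\setminus\{\vv0\}$; see Appendix \ref{sec:app}. We regard $\vv X_d:=(X_0,\dots,X_{d-1})$ as an element of $\widetilde\ell_0$. Let $\vv Q$ be the conditional spectral tail process of $(X_t)$, and define the cluster measure
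\[
\vv\nu:=\vartheta\int_0^\infty\P(y\vv Q\in\cdot)\,\alpha y^{-\alpha-1}dy .
\]

\begin{Thm}\label{thm:cluster}
Assume {\rm(N)} and {\rm(S)}. Then $\vartheta\in(0,1)$. For every sequence $d_n\to\infty$ with $d_n=o(n)$, the condition $\AC(d_n,b_n)$ holds, and
\begin{equation}\label{eq:cluster}
\vv\nu_{d_n}:=\frac n{d_n}\P(\vv X_{d_n}/b_n\in\cdot)\to\vv\nu\quad\text{vaguely on }S .
\end{equation}
Moreover, on $[0,1]\times(0,\infty)$,
\begin{equation}\label{eq:pp}
\sum_{t=1}^n\delta_{(t/n,\,X_t/b_n)}\Rightarrow\sum_{\ell\ge1}\sum_{j\in\Z}\delta_{(U_\ell,\,(\Gamma_\ell/\vartheta)^{-1/\alpha}Q_{\ell,j})}.
\end{equation}
Here the $\Gamma_\ell$ are standard Poisson arrival times, the $U_\ell$ are i.i.d.\ uniform on $[0,1]$, the $\vv Q_\ell$ are i.i.d.\ copies of $\vv Q$, and the three families are independent. In particular, $\theta=\vartheta_\rho=\vartheta$ for all $\rho\in[0,1]$.
\end{Thm}

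The next two theorems show that (S) covers the volatility models. In both, the noise is assumed to satisfy (N).

\begin{Thm}\label{thm:models}
Condition {\rm(S)} holds in each of the following cases.
\begin{enumerate}[\rm(i)]
\item Equation \eqref{eq:arch} with $\omega>0$, $\sum_j\pi_j<1$, and $\sum_jj^\epsilon\pi_j<\infty$ for some $\epsilon>0$. Here $\alpha>1$.
\item Equation \eqref{eq:model} with $\E\zeta_0=0$, $\E\zeta_0^2\sum_ja_j^2<1$, and $\sum_jj^\epsilon a_j^2<\infty$ for some $\epsilon>0$. Here $\alpha>2$. This includes long-memory LARCH processes and the FIGARCH processes \eqref{eq:gss}.
\item Equation \eqref{eq:arch} with $\omega>0$ and $0<\pi_j=j^{-\gamma+o(1)}$, $\gamma>1$, provided that for some $\lambda>1$ the equation with coefficients $\lambda\pi_j$ has a stationary solution.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:integrated}
Suppose that $\sum_j\pi_j=1$, that $\sum_jj^\epsilon\pi_j<\infty$ for some $\epsilon>0$, that $\E\xi_0^2<\infty$, and that $\mathsf v\ne1$. Then exactly one of the following holds.
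\begin{enumerate}[\rm(a)]
\item For every $\omega>0$, equation \eqref{eq:arch} has a stationary solution. Condition {\rm(S)} holds, and $\alpha=1$.
\item Equation \eqref{eq:arch} has no stationary solution for $\omega>0$. For $\omega=0$, it has a stationary solution with any prescribed mean $\mu\in(0,\infty)$.
\end{enumerate}
If $\mathsf v=\infty$ then {\rm(a)} holds, and if $\mathsf v<1$ then {\rm(b)} holds.
\end{Thm}

\subsection{Comments}
First, the basic FIGARCH model has $\mathsf v=\infty$ exactly when $\beta\ge1/2$. For all such $\beta$, the process with $\omega>0$ therefore exists, and $\P(|L_0|>x)\sim Cx^{-2}$. Existence with $\omega>0$ was known for exponentially decaying coefficients \cite{KL}, and under the condition $\E\xi_0^p\sum_j\pi_j^p<1$ for some $p\le1$ \cite{DRS}. For FIGARCH, the latter condition requires $\beta$ to be close enough to one. The threshold $1/2$ is sharp: for each $\beta<1/2$, alternative (b) holds if $\Var(\xi_0)$ is small.

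Second, we compare with the double-stable model. There, a heavy jump is felt undiminished at each of about $d^\beta$ renewals in a block of length $d$, and this produces the phase transition. Here, the effect of a large value is multiplied by $Z_t$ after time $t$, and Lemma \ref{lem:index} shows that these factors are summable at an exponent strictly below the tail index. The memory nevertheless remains visible in the extremogram.

\begin{Coro}
Consider \eqref{eq:arch} with $\omega>0$ under {\rm(N)} and {\rm(S)}, and suppose that $\pi_j\ge cj^{-\gamma}$ for all $j$. Then there is $c'>0$ such that
\[
\lim_{x\to\infty}\P(\sigma_t^2>x\mid\sigma_0^2>x)\ge c't^{1-\alpha\gamma},\quad t\ge1 .
\]
For FIGARCH with $\beta\in[1/2,1)$ and $\E\xi_0^2<\infty$, the bound is $c't^{-\beta}$, which is not summable.
\end{Coro}
\begin{proof}
The limit exists by Theorem \ref{thm:tail}. Take $X_t=L_t^2$ and cover a long block by blocks of length $t$. By \eqref{eq:cluster} and a union bound,
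\[
\liminf_{y\to\infty}\frac{\P(\max_{1\le s\le t}X_{-s}>y)}{\P(X_0>y)}\ge\vartheta t .
\]
If this maximum exceeds $y=x(2t)^\gamma/c$, then both $\sigma_0^2$ and $\sigma_t^2$ exceed $x$.
\end{proof}

Third, some cases remain open. We do not treat bounded noise, the boundary of the stationarity region in Theorem \ref{thm:models}(iii), or the value $\mathsf v=1$ in Theorem \ref{thm:integrated}. In alternative (b), we have verified (S) only for $\mathsf v<1$, under the decay condition of Theorem \ref{thm:models}(ii).

\emph{The paper is organized as follows.} Section \ref{sec:response} studies the response of the recursion to a small input and derives the marginal tail. Section \ref{sec:clusters} completes the proof of Theorem \ref{thm:tail} and proves Theorem \ref{thm:cluster}. Section \ref{sec:models} proves Theorems \ref{thm:models} and \ref{thm:integrated}. Appendix \ref{sec:app} states the background results that we use. The letters $c$ and $C$ denote positive constants whose values may change. In Sections \ref{sec:response} and \ref{sec:clusters}, they do not depend on the exponent $r$.

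\section{The response to a small input}\label{sec:response}

\subsection{A Markov representation}\label{sec:markov}
We assume (N) and (S) throughout Sections \ref{sec:response} and \ref{sec:clusters}. Let $j_0$ be the smallest index with $a_{j_0}\ne0$. Both $Z_t$ and $Z_{t+j_0}-a_{j_0}\zeta_tZ_t$ are functions of $\zeta_0,\dots,\zeta_{t-1}$. Hence
\[
\E|Z_{t+j_0}|^r\ge\Big(|a_{j_0}|^r\inf_{y\in\R}\E|\zeta_0-y|^r\Big)\E|Z_t|^r .
\]
By (N), we can fix $p<r_0<\bar r$ such that $\E|\zeta_0|^{\bar r}<\infty$ and the bracket exceeds one at $r=r_0$. Then $G(r_0)=\infty$. Since $G$ is log-convex, $p\le\alpha<\bar r$, and $G(r)<\infty$ for $p\le r<\alpha$. All exponents $r$ below lie in $[p,\bar r]$.

Put $\mathcal F_n:=\sigma(\zeta_t:t<n)$. If the $h_t$, $t\ge0$, are $\mathcal F_t$-measurable with values in $\R$ or $\ell^p$, then
\begin{equation}\label{eq:MI}
\E\sup_n\Big\|\sum_{t\le n}\zeta_th_t\Big\|^r\le C\,\E\Big(\sum_t\|\zeta_th_t\|^p\Big)^{r/p}.
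\end{equation}
For $p\le1$ this holds pathwise. For $p>1$ it is the martingale inequality in Appendix \ref{sec:app}.

Let $\sh$ be the left shift on $\ell^p=\ell^p(\N_0)$, and put $\vv a:=(a_1,a_2,\dots)$ and $\vv e:=(1,0,0,\dots)$. For an \emph{input} $\vv v\in\ell^p$, define a Markov chain by
\begin{equation}\label{eq:chain}
\vv v_0:=\vv v,\qquad Y_n:=\vv v_n(0),\qquad\vv v_{n+1}:=\sh\vv v_n+\zeta_nY_n\vv a .
\end{equation}
The \emph{response} $Y_t=Y_t(\vv v)$ is linear in $\vv v$, and
\begin{equation}\label{eq:Y}
Y_t=\vv v(t)+\sum_{0\le s<t}a_{t-s}\zeta_sY_s=\sum_{0\le s\le t}\vv v(s)Z(s,t).
\end{equation}
Put
\[
N_r(\vv v):=\sum_{t\ge0}\E|Y_t|^r,\qquad\Lambda(\vv v):=N_p(\vv v)^{1/p},\qquad\Lambda_n:=\Lambda(\vv v_n).
\]
Then $G(r)=N_r(\vv e)=1+\E|\zeta_0|^rN_r(\vv a)$, and $N_r^{1/(r\vee1)}$ is subadditive.

Let $R_k:=Z(-k,0)$. Reading chains backwards, we see that the relabelling $\zeta_{-1-k}\mapsto\zeta_k$ turns
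\begin{equation}\label{eq:dual}
(R_{k+1})_{k\ge0}\quad\text{into}\quad(\zeta_kY_k(\vv a))_{k\ge0}.
\end{equation}
So \eqref{eq:MI} applies to weighted sums of the $R_k$. Since $\sum_k\E|R_k|^p=G(p)$, the partial sums
\[
V_t^{[k]}:=\mu\sum_{s=t-k}^tZ(s,t)
\]
converge almost surely and in $L^p$ as $k\to\infty$. They satisfy $V_t^{[k]}=\mu+\sum_{j\le k}a_j\zeta_{t-j}V_{t-j}^{[k-j]}$. Passing to the limit by \eqref{eq:MI} with $r=p$ shows that \eqref{eq:series} solves \eqref{eq:model}.

\begin{Lem}\label{lem:norm}
We have
\begin{equation}\label{eq:conv}
\E|Y_t|^r\le C\,\E\Big(\sum_{k=0}^t|\vv v(t-k)R_k|^p\Big)^{r/p}.
\end{equation}
Moreover, $N_r(\vv v)\le CG(r)\|\vv v\|_p^r$ and $c\|\vv v\|_p\le\Lambda(\vv v)\le C\|\vv v\|_p$.
\end{Lem}
\begin{proof}
By \eqref{eq:Y}, $Y_t$ has the law of $\sum_k\vv v(t-k)R_k$, so \eqref{eq:conv} follows from \eqref{eq:MI}. Sum over $t$ and apply Young's inequality $\|f*g\|_{r/p}\le\|f\|_1\|g\|_{r/p}$ with $f=|\vv v|^p$ and $g=|R|^p$. This gives the bound on $N_r$ and the upper bound on $\Lambda$. The first identity in \eqref{eq:Y} gives
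\[
|\vv v(t)|^p\le C\E|Y_t|^p+C\sum_{s<t}|a_{t-s}|^p\E|Y_s|^p .
\]
Summing over $t$ gives the lower bound on $\Lambda$.
\end{proof}

\subsection{Overview of the proof}
Define the \emph{output}
\[
\Xi(\vv v):=\Big((\psi_tY_t)_{t\ge0},\ \sum_{t\ge0}\zeta_tY_t\Big)\in\ell^p(\Z)\times\R ,
\]
where the sequence is padded with zeros. The first component will describe a cluster. By \eqref{eq:dual}, the second will describe the marginal law of $V_0$. We put $\|(\vv y,y_*)\|:=(\|\vv y\|_p^p+|y_*|^p)^{1/p}$, so that $\|\cdot\|^{p\wedge1}$ is subadditive.

Let $\mathcal H$ be the class of even functions $f$ on $\ell^p(\Z)\times\R$ that are invariant under shifts of the first component, vanish on $\{\|\vv x\|\le1\}$, and satisfy
\[
|f|\le1,\qquad|f(\vv x)-f(\vv x')|\le\|\vv x-\vv x'\|^{p\wedge1}.
\]
The following estimate is the core of the paper.

\begin{Prop}\label{prop:main}
There are a function $\phi:\ell^p\to[0,\infty)$, with $\phi(y\vv v)=|y|^\alpha\phi(\vv v)$ and $\phi(\vv e)=1$, and numbers $\nu(f)$, $f\in\mathcal H$, with the following property. For every $\epsilon>0$ there is $C_\epsilon$ such that
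\[
\big|\E f(\Xi(\vv v))-\nu(f)\phi(\vv v)\big|\le\epsilon\phi(\vv v)+C_\epsilon\|\vv v\|_p^{\bar r}\quad\text{for all }f\in\mathcal H,\ \vv v\in\ell^p .
\]
\end{Prop}

By rescaling, the proposition extends to any family of even, shift-invariant functions that are uniformly bounded, uniformly Lipschitz, and vanish on a common neighbourhood of the origin. The proof has three steps.
\begin{enumerate}[(i)]
\item (Localization) The moments of $\Lambda_n$ can grow only at times when $|Y_n|$ is comparable to $\Lambda_n$.
\item (Harmonic function) We construct $\phi$ as a limit of $N_r/G(r)$, and use it to control the first passage above a level.
\item (Coupling) At a localized time, one large value of the noise brings the state close to a prescribed multiple of $\vv a$. This forces $\E f(\Xi(\vv v))/\phi(\vv v)$ to be nearly constant.
\end{enumerate}

\subsection{Localization}
With $c_2:=1/(2\E(1+|\zeta_0|)^p)$, put
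\[
W_n:=\Lambda_n^p+c_2\sum_{t<n}(1+|\zeta_t|)^p|Y_t|^p .
\]
At $n=\infty$ we use the convention $\vv v_\infty=\vv0$. Given $\delta>0$, call a state $\vv v$ \emph{localized} if $|\vv v(0)|>\delta\Lambda(\vv v)$. Let $\mathcal T$ be the set of times at which $\vv v_n$ is localized.

\begin{Lem}\label{lem:drift}
There is $\delta>0$ such that, for every input and every stopping time $\tau\le\infty$,
\begin{equation}\label{eq:drift}
\E W_\tau^{r/p}+\frac14\E\sum_{t<\tau}|Y_t|^r\le\Lambda(\vv v)^r+C\,\E\sum_{t<\tau}\Lambda_t^r\ind{t\in\mathcal T}.
\end{equation}
\end{Lem}
\begin{proof}
Condition on $\mathcal F_n$. By homogeneity we may take $W_n=1$, so that $y:=|Y_n|\le\Lambda_n\le1$. Since $N_p(\vv v)=|\vv v(0)|^p+\E N_p(\vv v_1)$, the conditional mean of $W_{n+1}$ is $\overline W:=1-y^p/2\in[1/2,1]$.

Put $h:=y(1+|\zeta_n|)$. The function $\Lambda^{p\wedge1}$ is subadditive, and $\Lambda(\sh\vv v_n)\le C$ by Lemma \ref{lem:norm}. So $W_{n+1}$ differs from an $\mathcal F_n$-measurable quantity by at most $C(h^{p\wedge1}+h^p)$. Therefore
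\[
|W_{n+1}-\overline W|\le C(h^{p\wedge1}+h^p).
\]
Let $q:=r/p\in[1,\bar r/p]$. Taylor's formula at $\overline W$ gives, uniformly in $q$,
\[
W_{n+1}^q\le\overline W^q+q\overline W^{q-1}(W_{n+1}-\overline W)+Ch^{2(p\wedge1)}\ind{h\le1}+Ch^{\bar r}\ind{h>1}.
\]
Put $p':=\min(2,2p,\bar r)$, which exceeds $p$ because $p<2$. Using $\overline W^q\le\overline W$, we obtain
\[
\E(W_{n+1}^q\mid\mathcal F_n)\le1-y^p/2+Cy^{p'}.
\]
Choose $\delta$ so that $C\delta^{p'-p}\le1/4$. For $y\le\delta$, the right-hand side is at most $1-y^r/4$. For $y>\delta$, it is at most $1-y^r/4+C'y^r$, and then $n\in\mathcal T$. Undoing the normalization,
\[
\E(W_{n+1}^{r/p}\mid\mathcal F_n)\le W_n^{r/p}-\tfrac14|Y_n|^r+C'\Lambda_n^r\ind{n\in\mathcal T}.
\]
Sum up to time $\tau\wedge n$, let $n\to\infty$, and apply Fatou's lemma.
\end{proof}

We fix this $\delta$. Let $T_0<T_1<\cdots$ be the elements of $\mathcal T$, with $T_k=\infty$ once they are exhausted. By \eqref{eq:drift}, for $i=0,1$,
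\begin{equation}\label{eq:step}
\E\Lambda_{T_i}^r+\E\sum_{t<T_i}|Y_t|^r\le C\Lambda(\vv v)^r .
\end{equation}

\begin{Lem}\label{lem:index}
We have $\alpha>p$, $G(\alpha)=\infty$, and $G(r)\to\infty$ as $r\uparrow\alpha$.
\end{Lem}
\begin{proof}
By Fatou's lemma, it suffices to show that $G(r)<\infty$ implies $G(r')<\infty$ for some $r'>r$. We use an argument of Datko \cite{Dat}. Let $\mathsf g_k(r)$ be the supremum of $\E\Lambda_{T_k}^r$ over localized inputs with $\Lambda(\vv v)=1$. By the strong Markov property, $\mathsf g_{j+k}\le\mathsf g_j\mathsf g_k$. By \eqref{eq:step}, $\mathsf g_k(\bar r)\le C^k$.

If $G(r)<\infty$, then Lemma \ref{lem:norm} gives a constant $K$ such that, for all these inputs,
\[
\sum_j\E\Lambda_{T_j}^r\le\delta^{-r}N_r(\vv v)\le K .
\]
Hence $\mathsf g_j(r)\le K$, and
\[
(k+1)\E\Lambda_{T_k}^r\le\sum_{j\le k}\mathsf g_{k-j}(r)\,\E\Lambda_{T_j}^r\le K^2 .
\]
So $\mathsf g_k(r)<1$ for some $k$. By H\"older's inequality between the exponents $r$ and $\bar r$, also $\mathsf g_k(r')<1$ for some $r'>r$. Then $\sum_j\mathsf g_j(r')<\infty$, and \eqref{eq:drift} with $\tau=\infty$ gives $G(r')<\infty$.
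\end{proof}

\subsection{A harmonic function}

\begin{Lem}\label{lem:phi}
There is a continuous function $\phi$ on $\ell^p$ with $\phi(y\vv v)=|y|^\alpha\phi(\vv v)$, $\phi(\vv e)=1$ and $\phi(\vv a)>0$, such that
\begin{equation}\label{eq:phibounds}
c|\vv v(0)|^\alpha\le\phi(\vv v)\le C\Lambda(\vv v)^\alpha ,
\end{equation}
and such that $\E\phi(\vv v_\tau)=\phi(\vv v)$ for $\tau\in\{1,T_0,T_1\}$.
\end{Lem}
\begin{proof}
For $r\in[p,\alpha)$, put $\phi_r:=N_r/G(r)$. We have $\phi_r\le C\Lambda^r$, and $\phi_r^{1/(r\vee1)}$ is subadditive. So these functions are equicontinuous on bounded sets. Since $\ell^p$ is separable, they converge pointwise along some sequence $r\uparrow\alpha$. The limit $\phi$ is continuous and homogeneous, and $\phi^{1/(\alpha\vee1)}$ is subadditive. It satisfies $\phi\le C\Lambda^\alpha$, $\phi(\vv e)=1$ and $\phi(\vv a)=1/\E|\zeta_0|^\alpha$.

Divide the identity
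\[
N_r(\vv v)=\E\sum_{t<\tau}|Y_t|^r+\E N_r(\vv v_\tau)
\]
by $G(r)$ and pass to the limit. The first term disappears by \eqref{eq:step} and Lemma \ref{lem:index}. In the second, $\phi_r(\vv v_\tau)$ is dominated by the integrable variable $C(1+\Lambda_\tau^{\bar r})$. So $\E\phi(\vv v_\tau)=\phi(\vv v)$.

Finally, let $\zeta'$ be an independent copy of $\zeta_0$. By subadditivity,
\[
|\zeta_0-\zeta'|^\alpha|\vv v(0)|^\alpha\phi(\vv a)\le C\phi\big(\sh\vv v+\zeta_0\vv v(0)\vv a\big)+C\phi\big(\sh\vv v+\zeta'\vv v(0)\vv a\big).
\]
Taking expectations gives the lower bound in \eqref{eq:phibounds}.
\end{proof}

Choose $c_*>0$ so small that the cone
\[
\mathcal K:=\{\vv v\ne\vv0:\phi(\vv v)\ge c_*\Lambda(\vv v)^\alpha\}
\]
contains $\vv e$, all localized states, and a neighbourhood of $\vv a$. For $A>0$, put
\[
\tau_A:=\inf\{t\in\mathcal T:\Lambda_t>A\}.
\]

\begin{Lem}\label{lem:passage}
For all inputs $\vv v$ and all $A>0$, the following hold.
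\begin{enumerate}[\rm(a)]
\item $\E\phi(\vv v_{\tau_A})=\phi(\vv v)$. Hence $\E\Lambda_{\tau_A}^\alpha\le C\phi(\vv v)$ and $\P(\tau_A<\infty)\le C\phi(\vv v)A^{-\alpha}$.
\item $\E W_{\tau_A}^{\bar r/p}\le\Lambda(\vv v)^{\bar r}+C\phi(\vv v)A^{\bar r-\alpha}$.
\item $\P(\|\Xi(\vv v)\|>A)\le C\Lambda(\vv v)^{\bar r}A^{-\bar r}+C\phi(\vv v)A^{-\alpha}$. In particular, this probability is at most $C\Lambda(\vv v)^\alpha A^{-\alpha}$.
\item There is a constant $K$ such that, if $\vv v\in\mathcal K$ and $\Lambda(\vv v)\le A$, then
\[
\P(\tau_A<\infty,\ \Lambda_{\tau_A}\le KA)\ge c\phi(\vv v)A^{-\alpha}.
\]
\end{enumerate}
Moreover, $G(r)\le C/(\alpha-r)$ for $p\le r<\alpha$.
\end{Lem}
\begin{proof}
(a) The sequence $\phi(\vv v_{T_k})$ is a martingale with mean $\phi(\vv v)$. Since $\sum_k\E\Lambda_{T_k}^p\le\delta^{-p}N_p(\vv v)<\infty$,
\[
\E(\phi(\vv v_{T_k});T_k<\tau_A)\le CA^{\alpha-p}\E\Lambda_{T_k}^p\to0 .
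\]
Optional stopping gives the identity. The two bounds follow because $\vv v_{\tau_A}\in\mathcal K$ when $\tau_A<\infty$.

(b) We first show that, for every $y>0$,
\begin{equation}\label{eq:renewal}
\E\#\{t\in\mathcal T:y<\Lambda_t\le2y\}\le C\phi(\vv v)y^{-\alpha}.
\end{equation}
The set is non-empty only if $\tau_y<\infty$. From its first element on, the expected sum of the $|Y_t|^p$ is at most $(2y)^p$, and each element contributes at least $(\delta y)^p$ to that sum. So \eqref{eq:renewal} follows from (a). Localized times before $\tau_A$ have $\Lambda_t\le A$. We obtain (b) from \eqref{eq:drift} by summing \eqref{eq:renewal} over $y=2^{-j}A$, $j\ge1$.

(c) Let $\Xi^\tau$ be the output restricted to times $t<\tau$. By \eqref{eq:MI},
\begin{equation}\label{eq:before}
\E\|\Xi^\tau\|^{\bar r}\le C\,\E W_\tau^{\bar r/p}.
\end{equation}
On $\{\tau_A=\infty\}$ we have $\Xi=\Xi^{\tau_A}$. Now use (a), (b) and Markov's inequality.

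(d) For these inputs, (b) gives $\E\Lambda_{\tau_A}^{\bar r}\le C\phi(\vv v)A^{\bar r-\alpha}$. So
\[
\E(\phi(\vv v_{\tau_A});\Lambda_{\tau_A}>KA)\le CK^{\alpha-\bar r}\phi(\vv v),
\]
which is at most $\phi(\vv v)/2$ for large $K$. The claim follows from (a) and \eqref{eq:phibounds}.

For the last assertion, apply \eqref{eq:drift} with $\vv v=\vv e$ and $\tau=\infty$. Localized times with $\Lambda_t\le1$ contribute at most $CG(p)$. By \eqref{eq:renewal}, the others contribute at most $C\sum_{j\ge0}2^{j(r-\alpha)}$.
\end{proof}

\subsection{Coupling}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Write $H_f(\vv v):=\E f(\Xi(\vv v))$, and put $h_f:=H_f/\phi$ on $\mathcal K$. By Lemma \ref{lem:passage}(c), $|h_f|\le C$. All bounds below are uniform in $f\in\mathcal H$.

\emph{Step 1: continuity and approximate harmonicity.} For small $\epsilon>0$, the definition of $\mathcal H$ gives
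\begin{equation}\label{eq:lip}
|f(\vv x+\vv x')-f(\vv x)|\le\epsilon^{p\wedge1}\ind{\|\vv x\|>c}+2\cdot\ind{\|\vv x'\|>\epsilon}.
\end{equation}
Since $\Xi$ is linear, Lemma \ref{lem:passage}(c) yields
\begin{equation}\label{eq:cont}
|H_f(\vv v+\vv w)-H_f(\vv v)|\le C\epsilon^{p\wedge1}\Lambda(\vv v)^\alpha\quad\text{if }\Lambda(\vv w)\le\epsilon^2\Lambda(\vv v).
\end{equation}

Let $\tau$ be a stopping time that lies between $\tau_A$ and the next localized time. By Lemma \ref{lem:passage} and \eqref{eq:drift},
\begin{equation}\label{eq:tau}
\E\Lambda_\tau^\alpha\le C\phi(\vv v),\qquad\E W_\tau^{\bar r/p}\le C\Lambda(\vv v)^{\bar r}+C\phi(\vv v)A^{\bar r-\alpha}.
\end{equation}
Given $\mathcal F_\tau$, the difference $\Xi-\Xi^\tau$ is distributed, up to a shift, as the output generated by the input $\vv v_\tau$. Apply \eqref{eq:lip} with $\vv x=\Xi-\Xi^\tau$ and $\vv x'=\Xi^\tau$. Using \eqref{eq:before}, we get
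\begin{equation}\label{eq:harm}
|H_f(\vv v)-\E H_f(\vv v_\tau)|\le C\epsilon^{p\wedge1}\phi(\vv v)+C\epsilon^{-\bar r}\big(\Lambda(\vv v)^{\bar r}+\phi(\vv v)A^{\bar r-\alpha}\big).
\end{equation}

\emph{Step 2: the oscillation vanishes.} Put
\[
\mathcal O(A):=\sup\big\{|h_f(\vv v)-h_f(\vv w)|:f\in\mathcal H,\ \vv v,\vv w\in\mathcal K,\ \Lambda(\vv v)\vee\Lambda(\vv w)\le A\big\}.
\]
This function is bounded and non-decreasing. We show that $\mathcal O(0+)=0$.

Fix a small $\epsilon>0$, and a number $M\ge K/\epsilon$ with $M/K\ge y_0$. Let $\vv v\in\mathcal K$ satisfy $\Lambda(\vv v)\le A$, and consider the event
\[
B:=\big\{\tau_A<\infty,\ \Lambda_{\tau_A}\le KA,\ \zeta_{\tau_A}|Y_{\tau_A}|\in[MA,(1+\epsilon)MA]\big\}.
\]
Under the first two conditions, $MA/|Y_{\tau_A}|$ lies in the compact set $[M/K,M/\delta]\subset[y_0,\infty)$. By (N), the third condition then has conditional probability at least a positive number that does not depend on $A$ or $\vv v$.

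On $B$, we have $\vv v_{\tau_A+1}=\pm MA(\vv a+\vv w)$ with $\Lambda(\vv w)\le C\epsilon$. This state belongs to $\mathcal K$. By \eqref{eq:cont} and the continuity of $\phi$,
\begin{equation}\label{eq:close}
|h_f(\vv v_{\tau_A+1})-h_f(MA\vv a)|\le\varpi(\epsilon)\quad\text{on }B,
\end{equation}
where $\varpi(\epsilon)$ depends only on $\epsilon$ and tends to zero with it.

Let $\tau:=\tau_A+1$ on $B$. Otherwise, let $\tau$ be the first localized time after $\tau_A$. By Lemmas \ref{lem:phi} and \ref{lem:passage}(a),
\[
d\Q:=\frac{\phi(\vv v_\tau)}{\phi(\vv v)}\,d\P
\]
defines a probability measure, and $\vv v_\tau\in\mathcal K$ almost surely under $\Q$. By Lemma \ref{lem:passage}(d), $\Q(B)\ge\eta$ for some $\eta=\eta(\epsilon)>0$ that does not depend on $A$ or $\vv v$.

Since $\Lambda(\vv v)^{\bar r}\le C\phi(\vv v)A^{\bar r-\alpha}$, the estimates \eqref{eq:tau} and \eqref{eq:harm} give
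\[
\Q(\Lambda_\tau>\sqrt A)\le CA^{(\bar r-\alpha)/2},\qquad h_f(\vv v)=\E_\Q h_f(\vv v_\tau)+o(1),
\]
as $A\to0$, uniformly in $\vv v$. For any two inputs, the laws of $\vv v_\tau$ under $\Q$ therefore each have a part of mass $\eta$ on which \eqref{eq:close} holds. The remaining mass lies in $\mathcal K\cap\{\Lambda\le\sqrt A\}$, up to $o(1)$. It follows that
\[
\mathcal O(A)\le2\eta\varpi(\epsilon)+(1-\eta)\mathcal O(\sqrt A)+o(1).
\]
Letting $A\to0$ gives $\mathcal O(0+)\le2\varpi(\epsilon)$. Hence $\mathcal O(0+)=0$.

\emph{Step 3: conclusion.} Let $\nu(f)$ be the limit of $h_f(\vv v)$ as $\vv v\to\vv0$ in $\mathcal K$. For an arbitrary input, Lemma \ref{lem:passage}(a),(b) gives
\begin{align*}
|\E H_f(\vv v_{\tau_A})-\nu(f)\phi(\vv v)|&\le\mathcal O(\sqrt A)\phi(\vv v)+C\E(\Lambda_{\tau_A}^\alpha;\Lambda_{\tau_A}>\sqrt A)\\
&\le\big(\mathcal O(\sqrt A)+CA^{(\bar r-\alpha)/2}\big)\phi(\vv v)+CA^{(\alpha-\bar r)/2}\Lambda(\vv v)^{\bar r}.
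\end{align*}
Combine this with \eqref{eq:harm} for $\tau=\tau_A$, choosing first $\epsilon$ and then $A$ small.
\end{proof}

\subsection{The marginal tail}\label{sec:marginal}
Write $\Sigma(\vv v):=\sum_t\zeta_tY_t(\vv v)$. By \eqref{eq:dual}, $V_0$ has the law of $\mu(1+\Sigma(\vv a))$. Apply Proposition \ref{prop:main} to the input $\vv a/x$ and to functions of $|y_*|$ alone. Since $\bar r>\alpha$, the measures $x^\alpha\P(|\Sigma(\vv a)|/x\in\cdot)$ converge vaguely on $(0,\infty]$. The limit is necessarily homogeneous, so $x^\alpha\P(|V_0|>x)$ has a finite limit $\mathsf C$.

To see that $\mathsf C>0$, let $\tau=\tau_A$ for the input $\vv a$. On $\{\tau<\infty\}$,
\[
\Sigma(\vv a)=\sum_{t<\tau}\zeta_tY_t+\Sigma'(\sh\vv v_\tau)+\zeta_\tau Y_\tau\big(1+\Sigma'(\vv a)\big),
\]
where $\Sigma'$ is built from the noise after time $\tau$. Given all variables except $\zeta_\tau$, this is an affine function of $\zeta_\tau$. We have $|Y_\tau|>\delta A$. Also $1+\Sigma'(\vv a)$ is not almost surely zero, because $V\equiv0$ does not solve \eqref{eq:model}. Since $\zeta_0$ is not constant, Lemma \ref{lem:passage}(d) gives $\P(|\Sigma(\vv a)|>cA)\ge cA^{-\alpha}$ for large $A$.

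Finally, $\psi_0$ is independent of $V_0$ and has a finite moment of order $\bar r$. The tail of $X_0$ follows by dominated convergence. With Lemma \ref{lem:index}, this proves Theorem \ref{thm:tail} except for its last assertion.

\section{Convergence of clusters}\label{sec:clusters}

\subsection{Overview of the proof}
The state of the stationary process need not belong to $\ell^p$, so Proposition \ref{prop:main} does not apply to it directly. We compare a block of length $D$ with the response to the input
\[
\vv v^D:=\mu\mathbf 1_{[0,D)}.
\]
This gives cluster convergence when $D$ is a small power of the threshold, and it also gives joint regular variation. Longer blocks are then cut into asymptotically independent short ones.

\subsection{Truncation}

\begin{Lem}\label{lem:trunc}
We have $\phi(\vv v^D)\le CD$. There is $\kappa\in(0,1)$ such that, for $p\le r<\alpha$ and $m,D\ge1$,
\begin{align}
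\E|V_0-V_0^{[m]}|^r&\le CG(r)^2m^{-\kappa},\label{eq:mdep}\\
\sum_{t\ge0}\E\big|V_t\ind{t<D}-Y_t(\vv v^D)\big|^r&\le CG(r)^2D^{1-\kappa/2}.\label{eq:block}
\end{align}
\end{Lem}
\begin{proof}
Apply \eqref{eq:drift} with $\tau=\infty$, and then Lemma \ref{lem:norm}. This gives
\begin{equation}\label{eq:total}
\E\Big(\sum_t|\zeta_tY_t|^p\Big)^{r/p}\le C\Lambda(\vv v)^r+CN_r(\vv v)\le CG(r)\|\vv v\|_p^r .
\end{equation}
In particular, $\E(\sum_k|R_k|^p)^{r/p}\le CG(r)$ by \eqref{eq:dual}. Sum \eqref{eq:conv} over $t$, and apply Young's inequality with the roles of the two factors exchanged. We get $N_r(\vv v)\le CG(r)\|\vv v\|_r^r$. Hence $\phi(\vv v^D)\le CD$.

We next show that
\begin{equation}\label{eq:memory}
\E\Big(\sum_{k>m}|R_k|^p\Big)^{r/p}\le CG(r)^2m^{-\kappa}.
\end{equation}
Take the input $\vv a$, and let $1\le\ell\le m$. Since $N_r(\vv a)\le CG(r)$, there is an interval $[n-\ell,n)\subset[0,m)$ over which the sum of the $\E|Y_s|^r$ is at most $CG(r)\ell/m$. By \eqref{eq:chain},
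\[
\vv v_n=\sh^n\vv a+\sum_{s<n}\zeta_sY_s\,\sh^{n-1-s}\vv a .
\]
By (S), $\|\sh^j\vv a\|_p^p\le C\ell^{-\epsilon_0}$ for $j\ge\ell$. Apply \eqref{eq:MI} in $\ell^p$. Bound the terms with $s<n-\ell$ by \eqref{eq:total}, and the others by H\"older's inequality. This gives
\[
\E\|\vv v_n\|_p^r\le CG(r)\big(\ell^{-\epsilon_0}+\ell^{1+\bar r/p}/m\big).
\]
If $\ell$ is a suitable small power of $m$, the right-hand side is at most $CG(r)m^{-\kappa}$. Now \eqref{eq:memory} follows from \eqref{eq:dual} and from \eqref{eq:total} applied at time $n$. By \eqref{eq:MI}, it implies \eqref{eq:mdep}.

For $t<D$, we have $Y_t(\vv v^D)=V_t^{[t]}$. By \eqref{eq:mdep}, these times contribute at most $CG(r)^2D^{1-\kappa}$ to \eqref{eq:block}. For $t\ge D$, \eqref{eq:conv} gives
\[
\E|Y_t|^r\le C\,\E\Big(\sum_{t-D<k\le t}|R_k|^p\Big)^{r/p}.
\]
Let $m=\lfloor\sqrt D\rfloor$. The times $D\le t<D+m$ contribute at most $CmG(r)$. The times $t\ge D+m$ involve only indices $k>m$, and each such index occurs for at most $D$ values of $t$. Since $r/p\ge1$, they contribute at most $CD$ times the left-hand side of \eqref{eq:memory}. This proves \eqref{eq:block}.
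\end{proof}

At a threshold $x$, we use Lemma \ref{lem:trunc} with $r=\alpha-1/\log x$. Then $x^{-r}=ex^{-\alpha}$, and $G(r)\le C\log x$ by Lemma \ref{lem:passage}. So if $m$ and $D$ are at least fixed positive powers of $x$, Markov's inequality gives, for every $\epsilon>0$,
\begin{align}
\P\big(|\psi_0(V_0-V_0^{[m]})|>\epsilon x\big)&=o(x^{-\alpha}),\label{eq:mdep2}\\
\sum_{t\ge0}\P\big(|\psi_t|\,|V_t\ind{t<D}-Y_t(\vv v^D)|>\epsilon x\big)&=o(Dx^{-\alpha}).\label{eq:block2}
\end{align}

\subsection{Short blocks and joint regular variation}
Write $\vv y(\vv v):=(|\psi_tY_t(\vv v)|)_{t}\in\widetilde\ell_0$. Bounded Lipschitz functions on $\widetilde\ell_0$ that vanish near $\vv0$ are admissible in Proposition \ref{prop:main}, and the convergence there is uniform over bounded families of them. By the completeness statement in Appendix \ref{sec:app}, there is a boundedly finite measure on $S$, again denoted by $\nu$, such that
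\[
x^\alpha\P(\vv y(\vv e)/x\in\cdot)\to\nu\quad\text{vaguely, as }x\to\infty .
\]
It is homogeneous of degree $-\alpha$.

Let $g\ge0$ be a bounded Lipschitz function on $[0,\infty)^{k+1}$ that vanishes near the origin, and put $F_g(\vv y):=\sum_tg(y_t,\dots,y_{t+k})$. This function is continuous on $\widetilde\ell_0$, and $F_g\le C\|\cdot\|_p^p$. Fix $0<\eta<p(\bar r-\alpha)/\bar r$, and put $D:=\lceil x^\eta\rceil$.

\begin{Prop}\label{prop:short}
There is $\varphi\in(0,\infty)$, not depending on $\eta$, such that as $x\to\infty$,
\[
\frac{x^\alpha}D\P(\vv X_D/x\in\cdot)\to\varphi\nu\ \text{ vaguely},\qquad x^\alpha\E g(X_0/x,\dots,X_k/x)\to\varphi\nu(F_g).
\]
\end{Prop}
\begin{proof}
By Lemma \ref{lem:trunc}, $\phi(\vv v^D)/D$ is bounded. Consider a sequence of thresholds along which it converges to some $\varphi$. The choice of $\eta$ gives $\|\vv v^D/x\|_p^{\bar r}=o(x^{-\alpha})$. So Proposition \ref{prop:main} shows that the measures
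\[
\nu_x:=\frac{x^\alpha}D\P(\vv y(\vv v^D)/x\in\cdot)
\]
converge vaguely to $\varphi\nu$. By \eqref{eq:block2}, we may replace $\vv y(\vv v^D)$ by $\vv X_D$ in this convergence.

By Lemma \ref{lem:passage}(c), $\nu_x(\|\vv y\|_p>A)\le CA^{-\alpha}$ for $A\ge1$. The same bound holds for the measures that define $\nu$. Since $p<\alpha$, the function $F_g$ is uniformly integrable. Hence $\nu(F_g)<\infty$ and $\nu_x(F_g)\to\varphi\nu(F_g)$.

By the Lipschitz property of $g$, the marginal tail and \eqref{eq:block2}, for every small $\epsilon>0$,
\[
\E\big|F_g(\vv X_D/x)-F_g(\vv y(\vv v^D)/x)\big|\le C\epsilon Dx^{-\alpha}+o(Dx^{-\alpha}).
\]
By stationarity, $\E F_g(\vv X_D/x)=D\,\E g(X_0/x,\dots,X_k/x)+O(x^{-\alpha})$. This proves the second convergence along the chosen sequence.

For $k=0$ and $g\ne0$, Section \ref{sec:marginal} shows that $x^\alpha\E g(X_0/x)$ has a positive limit. This limit determines $\varphi$ and shows that it is positive. So $\varphi$ depends neither on the sequence nor on $\eta$.
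\end{proof}

The second convergence is joint regular variation. This completes the proof of Theorem \ref{thm:tail}.

\subsection{Blocks of all lengths and Poisson approximation}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
Take $x=b_n$ and $D=\lceil b_n^\eta\rceil$, and put $\vv\nu':=\varphi\nu/(\mathsf C\E|\psi_0|^\alpha)$. Since $\eta<\alpha$, we have $D=o(n)$. By Proposition \ref{prop:short}, $\vv\nu_D\to\vv\nu'$. Also $\vv\nu'(\mathsf N_y)=y^{-\alpha}$, where $\mathsf N_y(\vv y):=\#\{t:y_t>y\}$.

\emph{Step 1: cluster convergence implies anticlustering.} Suppose that $\vv\nu_{d_n}\to\vv\nu'$. The function $\mathsf N_y$ is continuous $\vv\nu'$-almost everywhere, and
\[
\vv\nu_{d_n}(\mathsf N_y)=n\P(X_0>b_ny)\to\vv\nu'(\mathsf N_y).
\]
So $\mathsf N_y$ is uniformly integrable under the measures $\vv\nu_{d_n}$.

Let $B_k$ be the set of sequences having two entries that are at least $y$ and lie at distance at least $k$. These sets are closed and decrease to the empty set. Averaging over the middle third of the block,
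\[
\limsup_{n\to\infty}n\P\Big(X_0>b_ny,\ \max_{k\le|t|\le d_n/3}X_t>b_ny\Big)\le3\,\vv\nu'(\mathsf N_y\mathbf 1_{B_k}).
\]
The right-hand side tends to zero as $k\to\infty$. Since $y$ is arbitrary, $\AC(\lfloor d_n/3\rfloor,b_n)$ holds.

\emph{Step 2: short blocks.} By Step 1, $\AC(d_n,b_n)$ holds whenever $d_n\le D/3$. The cluster theorem in Appendix \ref{sec:app} then gives \eqref{eq:cluster} for these block lengths. Put $D':=\lceil b_n^{\eta/2}\rceil$. Both that theorem and Proposition \ref{prop:short} apply to $D'$, so $\vv\nu'=\vv\nu$.

\emph{Step 3: long blocks.} Cut the time axis into intervals of length $D'$, and let $m:=\lfloor\sqrt{D'}\rfloor$. Put $X_t':=0$ at the first $m$ sites of each interval, and $X_t':=|\psi_tV_t^{[m]}|$ at the other sites. The restrictions of $X'$ to the intervals, which we call pieces, are i.i.d. By \eqref{eq:mdep2}, for $d\ge D'$ and $\epsilon>0$,
\begin{equation}\label{eq:pieces}
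\P\Big(\max_{0\le t<d}|X_t-X_t'|>\epsilon b_n\Big)=o(d/n).
\end{equation}
So $n/D'$ times the law of a piece divided by $b_n$ converges vaguely to $\vv\nu$.

Let $d_n>D/3$ and $d_n=o(n)$. Then $d_n/D'\to\infty$, so the last incomplete piece of the block is negligible. The expected number of pairs of pieces in the block that both exceed $\epsilon b_n$ is $O((d_n/n)^2)$. Let $f$ be bounded and Lipschitz, and vanish near $\vv0$. If at most one piece exceeds $\epsilon b_n$, then the value of $f$ at the rescaled block differs from the sum of its values at the rescaled pieces by $O(\epsilon)$. For small $\epsilon$, both are zero outside an event of probability $O(d_n/n)$, with a constant that does not depend on $\epsilon$. With \eqref{eq:pieces}, this gives
\[
\limsup_{n\to\infty}|\vv\nu_{d_n}(f)-\vv\nu(f)|\le C\epsilon .
\]
So \eqref{eq:cluster} holds for these block lengths too. By passing to subsequences, it holds for all $d_n\to\infty$ with $d_n=o(n)$. Step 1, applied to $3d_n$, then gives $\AC(d_n,b_n)$.

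\emph{Step 4: the point process.} Let $g\ge0$ be continuous on $[0,1]\times(0,\infty]$ with compact support. By the independence of the pieces,
\[
\E\exp\Big(-\sum_{t=1}^ng(t/n,X_t'/b_n)\Big)\to\exp\Big(-\int_0^1\!\int_S\big(1-e^{-\sum_jg(s,y_j)}\big)\,\vv\nu(d\vv y)\,ds\Big).
\]
This is the Laplace functional of the limit in \eqref{eq:pp}. By \eqref{eq:pieces} with $d=n+1$, we may replace $X'$ by $X$.

\emph{Step 5: the value of $\vartheta$.} We have $\vartheta=\vv\nu(\mathsf N_1\ge1)$ and $\vv\nu(\mathsf N_1)=1$, so $\vartheta>0$. To prove $\vartheta<1$, it suffices by homogeneity to show that $\nu$ charges sequences with two non-zero entries.

For the input $\vv e$, let $\tau=\tau_A$. Then $Y_{\tau+j_0}=\vv v_\tau(j_0)+a_{j_0}\zeta_\tau Y_\tau$. On the event in Lemma \ref{lem:passage}(d), we have $|\vv v_\tau(j_0)|\le CA$ and $|Y_\tau|>\delta A$. If moreover $\zeta_\tau$ and $\zeta_{\tau+j_0}$ exceed a large constant, then two entries of $\vv y(\vv e)$ are at least $cA$. This has probability at least $cA^{-\alpha}$. The claim follows from the portmanteau theorem for closed sets.
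\end{proof}

\section{The volatility models}\label{sec:models}

\subsection{Preliminaries}
When discussing \eqref{eq:arch}, we take $a_j=\pi_j$ and $\zeta_t=\xi_t$, so that all weights are non-negative. By iteration, every stationary solution with $\omega>0$ dominates $\omega\sum_{s\le t}Z(s,t)$. By \eqref{eq:dual}, the existence of such a solution therefore implies
\begin{equation}\label{eq:finite}
\sum_{t\ge0}\xi_tZ_t<\infty\quad\text{almost surely}.
\end{equation}

Let $Z_t^{(k)}$ be the part of $Z_t$ that comes from chains with $k$ steps, and put
\[
g_k(p):=\sum_t\E(Z_t^{(k)})^p .
\]
For $p\le1$, subadditivity and independence give $g_{k+l}\le g_kg_l$ and $G(p)\le\sum_kg_k(p)$. Hence
\begin{equation}\label{eq:criterion}
G(p)<\infty\quad\text{if }\ \sum_j\pi_j^p<\infty\ \text{ and }\ g_k(p)<1\ \text{ for some }k .
\end{equation}
This is a version of the fractional moment method of \cite{DGLT}.

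\subsection{The interior of the stationarity region}
Part (iii) of Theorem \ref{thm:models} uses the rare-stretch strategy from the theory of pinning models \cite{Gia}. See \cite{CH} for a related variational description of the critical point.

\begin{proof}[Proof of Theorem \ref{thm:models}]
(i) We have $G(1)=(1-\sum_j\pi_j)^{-1}$. So (S) holds with $p=1$, and $\alpha>1$ by Theorem \ref{thm:tail}.

(ii) By orthogonality, $\E Z_t^2=\E\zeta_0^2\sum_{s<t}a_{t-s}^2\E Z_s^2$ for $t\ge1$. For small $\epsilon'>0$, we have $\E\zeta_0^2\sum_j(1+j)^{\epsilon'}a_j^2<1$. Since the weight is submultiplicative, $\sum_t(1+t)^{\epsilon'}\E Z_t^2<\infty$. By Jensen's and H\"older's inequalities, (S) holds for $p<2$ close to $2$. Since $G(2)<\infty$ and $G(\alpha)=\infty$, we have $\alpha>2$.

(iii) Let $\widehat Z$ denote the weights for the coefficients $\lambda\pi_j$. They satisfy \eqref{eq:finite}. Fix $\gamma'>\gamma$, so that $\pi_j\ge cj^{-\gamma'}$. We first show that
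\begin{equation}\label{eq:rare}
q:=\P(\xi_t\widehat Z_t>x)\le C(t+1)x^{-1/\gamma'},\quad t\ge0,\ x>0 .
\end{equation}
Suppose that $q>0$. Cut $\N$ into intervals $[s,s+t]$, and call an interval good if $\xi_{s+t}\widehat Z(s,s+t)>x$. Consider the chains that start at $0$, cross every good interval from its first site to its last, and jump directly from one good interval to the next. The jump lengths are i.i.d., with mean at most $(t+1)/q$. By Jensen's inequality, the logarithm of the total weight of these chains gains, per good interval, at least
\[
\log x+\log c-\gamma'\log\big((t+1)/q\big)
\]
on average. If this number were positive, the law of large numbers would contradict \eqref{eq:finite} on $\{\xi_0>0\}$. This proves \eqref{eq:rare}. Since $\lambda^kZ_t^{(k)}\le\widehat Z_t$, it follows that for each $p'\in(0,1/\gamma)$,
\begin{equation}\label{eq:low}
\E(Z_t^{(k)})^{p'}\le C_{p'}(t+1)\lambda^{-kp'}.
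\end{equation}

Fix $p\in(1/\gamma,1)$, and suppose that $g_k=g_k(p)\ge1$ for all $k$. By submultiplicativity, there is $\chi\ge0$ with $e^{\chi k}\le g_k\le e^{\chi k+o(k)}$. Let $\epsilon>0$ and $J:=e^{\epsilon k}$. Every chain with $k$ steps that ends at $t>kJ$ has a step longer than $J$. Hence
\[
\sum_{t>kJ}\E(Z_t^{(k)})^p\le\sum_{l<k}g_l\,g_{k-1-l}\sum_{j>J}\pi_j^p\le g_ke^{o(k)}J^{-c}.
\]
So for large $k$, the times $t\le kJ$ contribute at least $1/2$ to $g_k$.

Write $p=(1-h)p'+h$ and $\Pi:=\sum_j\pi_j$. We have $\sum_t\E Z_t^{(k)}=\Pi^k$. By H\"older's inequality and \eqref{eq:low},
\[
\tfrac12\le\big(C_{p'}(kJ)^2\lambda^{-kp'}\big)^{1-h}\,\Pi^{kh}.
\]
Letting $k\to\infty$ and then $\epsilon\to0$, we get $(1-h)p'\log\lambda\le h\log\Pi$. This is false when $p$ and $p'$ are close to $1/\gamma$, because $h$ is then close to zero. For such $p$, \eqref{eq:criterion} gives $G(p)<\infty$, and (S) holds.
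\end{proof}

\subsection{The integrated case}
We adapt the strategy by which Junk and Lacoin \cite{JL1} proved that strong disorder implies very strong disorder for directed polymers. For pinning models whose disorder has exponential moments, the role of the condition $\sum_ju(j)^2=\infty$ was established in \cite{DGLT,GLT,BL}. The martingale argument for $\mathsf v<1$ is as in \cite{Lac}.

Assume the hypotheses of Theorem \ref{thm:integrated}. Let $0=\mathcal R_0<\mathcal R_1<\cdots$ be a renewal process with step law $(\pi_j)$, independent of the noise, and let $\E_{\mathcal R}$ denote expectation over it. Run the chain \eqref{eq:chain} from $\vv e$, and put
\[
M_n:=\|\vv v_n\|_1=\E_{\mathcal R}\prod_{i:\mathcal R_i<n}\xi_{\mathcal R_i},\qquad Z^*:=\sup_tZ_t .
\]
Then $M$ is a non-negative martingale with mean one, and $M_{n+1}-M_n=(\xi_n-1)Z_n$. Also $Z_n\le M_n$, $\|\vv v_n\|_\infty\le Z^*$ and $\E Z_t=u(t)$. We distinguish two cases, according to whether or not
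\begin{equation}\label{eq:light}
\text{there is }\epsilon>0\text{ such that }\P(Z^*>x)\le x^{-1-\epsilon}\text{ for all }x>1 .
\end{equation}

\begin{Lem}\label{lem:weak}
If $\mathsf v>1$ and \eqref{eq:light} holds, then $\E\sup_nM_n<\infty$.
\end{Lem}
\begin{proof}
For $\lambda<1$, let $u_\lambda$ be the renewal sequence of the defective law $(\lambda\pi_j)$. It is summable. By monotone convergence, we can fix $\lambda$ so that $\Var(\xi_0)\sum_{j\ge1}u_\lambda(j)^2>1$. Put $\vv w_n:=u_\lambda*\vv v_n$. The renewal equation gives $\vv w_n(0)=Z_n$ and
\[
\vv w_{n+1}=\sh\vv w_n+(\xi_n/\lambda-1)Z_n\,\sh u_\lambda .
\]
All these sequences are non-negative, and $\E(\xi_n/\lambda-1)>0$. Hence
\[
\E(\|\vv w_{n+1}\|_2^2\mid\mathcal F_n)\ge\|\vv w_n\|_2^2-Z_n^2+\Var(\xi_0)Z_n^2\sum_{j\ge1}u_\lambda(j)^2\ge\|\vv w_n\|_2^2+cZ_n^2 .
\]
Also $\|\vv w_n\|_2^2\le C\|\vv v_n\|_2^2\le C(Z^*\wedge M_n)M_n$.

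Let $A\ge1$, and let $\tau$ be the minimum of $n$ and the first time $M$ exceeds $A$. Then
\[
\E M_\tau^2=1+\Var(\xi_0)\,\E\sum_{t<\tau}Z_t^2\le1+C\,\E\big((Z^*\wedge M_\tau)M_\tau\big).
\]
All terms are finite, so $\E M_\tau^2\le C+C\E(Z^*\wedge M_\tau)^2$.

We have $M_\tau\le A+\xi_{\tau-1}Z_{\tau-1}$ and $Z_{\tau-1}\le A$. So for every $K\ge1$,
\[
(Z^*\wedge M_\tau)^2\le C_K(Z^*\wedge A)^2+2\sum_{t<\tau}\xi_t^2Z_t^2\ind{\xi_t>K}.
\]
The mean of the last sum is at most $C\E(\xi_0^2;\xi_0>K)\E M_\tau^2$. For large $K$, it can be absorbed in the left-hand side of the previous bound. Taking $\epsilon<1$ in \eqref{eq:light}, we obtain
\[
\E M_\tau^2\le C+C\E(Z^*\wedge A)^2\le CA^{1-\epsilon}.
\]
Letting $n\to\infty$ gives $\P(\sup_nM_n>A)\le CA^{-1-\epsilon}$.
\end{proof}

\begin{Lem}\label{lem:strong}
If \eqref{eq:light} fails, then $G(p)<\infty$ for all $p<1$ close enough to one.
\end{Lem}
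\begin{proof}
Put
\[
M^{(k)}:=\sum_tZ_t^{(k)}=\E_{\mathcal R}\prod_{i<k}\xi_{\mathcal R_i}.
\]
The function $g_k$ is finite near $p=1$, and hence smooth there, and $g_k(1)=1$. By \eqref{eq:criterion}, it suffices to show that $g_k'(1)>0$ for some $k$.

We have $\E Z_t^{(k)}=q_t:=\P(\mathcal R_k=t)$. The log-sum inequality gives
\[
g_k'(1)=\sum_t\E\big(Z_t^{(k)}\log Z_t^{(k)}\big)\ge\E\big(M^{(k)}\log M^{(k)}\big)+\sum_tq_t\log q_t .
\]
For some $\epsilon'\in(0,1)$, we have $\E\mathcal R_k^{\epsilon'}\le Ck$. So there is $C_0$, depending only on $(\pi_j)$, such that for $k\ge2$,
\[
-\sum_tq_t\log q_t\le\E\log(2\mathcal R_k^2)\le C_0\log k,
\]
and such that $\P(\mathcal R_k>k^{C_0})\to0$. It remains to bound $\E(M^{(k)}\log M^{(k)})$ from below by a large multiple of $\log k$.

Fix a small $\epsilon>0$. Since \eqref{eq:light} fails, there are $x>1$ and $T$ such that $\P(\max_{t\le T}Z_t>x)\ge x^{-1-\epsilon}$. Put
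\[
l:=\Big\lfloor\frac{\log k}{2\epsilon\log x}\Big\rfloor,\qquad n:=lT,\qquad B:=\Big\{\max_{t\le n}Z_t>x^l\Big\}.
\]
The event $B$ depends on $\xi_0,\dots,\xi_{n-1}$. Since $Z_{t+s}\ge Z_tZ(t,t+s)$, the strong Markov property gives $\P(B)\ge x^{-l(1+\epsilon)}$. Stopping $M$ when $Z$ first exceeds $x^l$, we get
\[
1\ge\E(M_n;B)\ge x^l\P(B)\ge x^{-l\epsilon}\ge k^{-1/2}.
\]

Let $\mathcal A$ be the event that $B$ occurs for the noise shifted by some $s\in[0,k^{C_0}]$. Then $\P(\mathcal A)\le Ck^{C_0}x^{-l}\le Ck^{C_0-1/(2\epsilon)}$.

Under $d\widetilde\P:=M^{(k)}d\P$, the noise is obtained by sampling $\mathcal R$ and size-biasing $\xi$ at $\mathcal R_0,\dots,\mathcal R_{k-1}$. Consider the windows $[\mathcal R_{in},\mathcal R_{in}+n)$ for $0\le i<\lfloor k/n\rfloor$. The noise in these windows is independent from window to window, and in each of them it has density $M_n$. So each window realizes $B$ with probability at least $k^{-1/2}$. Since $n=O(\log k)$, it follows that $\widetilde\P(\mathcal A)\to1$.

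By the entropy inequality, for large $k$,
\[
\E\big(M^{(k)}\log M^{(k)}\big)\ge\widetilde\P(\mathcal A)\log\frac1{\P(\mathcal A)}-\log2\ge\frac12\Big(\frac1{2\epsilon}-C_0\Big)\log k-C .
\]
For small $\epsilon$ and large $k$, this exceeds $C_0\log k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integrated}]
Suppose that \eqref{eq:light} fails. By Lemma \ref{lem:strong} and H\"older's inequality, (S) holds for all $p<1$ close to one. So \eqref{eq:series} is a stationary solution for every $\omega>0$. Since $G(1)=\sum_tu(t)=\infty$, we have $\alpha=1$. This is (a).

Suppose next that $\E\sup_nM_n<\infty$. Then $M_n$ converges to a limit with mean one. If a solution with $\omega>0$ existed, then \eqref{eq:finite} and dominated convergence would give
\[
M_n=\sum_{s<n}\xi_sZ_s\sum_{j\ge n-s}\pi_j\to0\quad\text{almost surely},
\]
a contradiction. For $\omega=0$, put
\[
\sigma_{t,k}^2:=\mu\,\E_{\mathcal R}\prod_{i:1\le\mathcal R_i\le k}\xi_{t-\mathcal R_i}.
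\]
The sequence $(\xi_t\sigma_{t,k}^2)_k$ has the law of $(\mu M_{k+1})_k$. So $\sigma_{t,k}^2$ converges in $L^1$ to a stationary sequence with mean $\mu$. Passing to the limit in
\[
\sigma_{t,k}^2=\sum_{j\le k}\pi_j\xi_{t-j}\sigma_{t-j,k-j}^2+\mu\sum_{j>k}\pi_j
\]
shows that this sequence solves \eqref{eq:arch}. This is (b). With Lemma \ref{lem:weak}, we have proved the dichotomy for $\mathsf v>1$.

If $\mathsf v<1$, the identity $Z_t=u(t)+\sum_{s<t}u(t-s)(\xi_s-1)Z_s$ and orthogonality give $\sum_t\E Z_t^2<\infty$. So $M$ is bounded in $L^2$, and (b) holds.

Finally, Jensen's inequality for the $\ell^2$ norm and Davis's inequality give
\[
\E|\xi_0-1|\Big(\sum_tu(t)^2\Big)^{1/2}\le\E\Big(\sum_t(\xi_t-1)^2Z_t^2\Big)^{1/2}\le C\,\E\sup_nM_n .
\]
If $\mathsf v=\infty$, the left-hand side is infinite. By Lemma \ref{lem:weak}, \eqref{eq:light} then fails, and (a) holds.
\end{proof}

\appendix
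\section{Background results}\label{sec:app}

\emph{The space of clusters.} The supremum norm induces a metric on $\widetilde\ell_0$, under which this space is complete and separable \cite{BPS}. A measure on $S$ is boundedly finite if it is finite on each set $\{\|\vv y\|_\infty>\epsilon\}$. Vague convergence means convergence of the integrals of all bounded continuous functions that vanish near $\vv0$. It suffices to test Lipschitz functions.

The finite non-negative Borel measures on a complete separable metric space form a complete space under the bounded Lipschitz metric \cite[Chapter 8]{Bog}. Multiplying by Lipschitz cut-offs gives the following consequence. Suppose that for each $\epsilon>0$, the integrals of a family of measures on $S$ converge uniformly over the $1$-Lipschitz functions that are bounded by one and vanish on $\{\|\vv y\|_\infty\le\epsilon\}$. Then the family has a vague limit.

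\emph{The cluster theorem.} Let $(X_t)$ be stationary, non-negative and regularly varying. Suppose that $\AC(d_n,b_n)$ holds for some $d_n\to\infty$ with $d_n=o(n)$. Then the tail process tends to zero at $\pm\infty$, so that $\vv Q$ is defined, and $\vv\nu_{d_n}\to\vv\nu$ vaguely on $S$. See \cite[Section 6.2]{KS} and \cite{BPS}.

\emph{The martingale inequality.} Let $1<p\le2$ and $p\le r\le\bar r<\infty$. For martingale differences $d_t$ with values in $\R$ or in the $p$-uniformly smooth space $\ell^p$,
\[
\E\sup_n\Big\|\sum_{t\le n}d_t\Big\|^r\le C\,\E\Big(\sum_t\|d_t\|^p\Big)^{r/p},
\]
where $C$ depends only on $p$ and $\bar r$. See \cite{Pis1,Pis2}.

\end{document}
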